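# A short proof of Peretz's hierarchy for martingales with restricted wagers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peretz showed that three sets of wagers and three success criteria give exactly five linearly ordered notions of predictability. The hard part consists of four separations, whose known proofs use several different priority constructions. We derive all four from one short minimisation lemma and a finite-extension argument that deals with each opponent once. We then prove the rest of the theorem, with a computable history-independent witness for every non-implication. No outside result is used.

## 1. The theorem

Strings are finite words over $\{+,-\}$. The empty string is $\varepsilon$, and the *children* of $\rho$ are $\rho+$ and $\rho-$. Round $n$ is the round that produces the $n$th sign. For a rational-valued function $F$ on strings, define its *wager* $F'$ and its *consumption* $F^*$ by

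$$F(\rho\pm)=F(\rho)\pm F'(\rho)-F^*(\rho).$$

Both depend linearly on $F$. We say that $F$ *bets* at $\rho$ if $F'(\rho)\ne0$.

We call $F$ a *supermartingale* if $F^*\ge0$, and a *martingale* if $F^*=0$. An *$A$-supermartingale* has all its wagers in $A$. It is *history-independent* if $F'(\rho)$ depends only on the length $|\rho|$. Its *cover* $\tilde F\ge F$ is the martingale with the same initial value and the same wagers.

A supermartingale $F$ is *solvent* on an infinite sequence $x$ if it is nonnegative at both children of every prefix of $x$. If so, it achieves on $x$:

- *gains*, if $F\to\infty$ along $x$;
- *consumption*, if the sum of $F^*$ along $x$ is infinite;
- *oscillation*, if $\liminf\tilde F<\limsup\tilde F$ along $x$.

A *class* is a pair $(A,c)$ of a wager set and one of these criteria.

- $(A,c)$ *implies* $(B,c')$ if, whenever an $A$-supermartingale achieves $c$ on $x$, some $B$-supermartingale computable from it achieves $c'$ on $x$.
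- $(A,c)$ *anti-implies* $(B,c')$ if there is a computable history-independent $A$-supermartingale $M$, the *witness*, with the following property. For every countable family of $B$-supermartingales, the *opponents*, there is an $x$ on which $M$ achieves $c$ and no opponent achieves $c'$.

The opponents need not be computable. Taking them to be all computable $B$-supermartingales shows that anti-implication excludes implication.

Let $V=\{v\in\mathbb Q: v=0\text{ or }|v|\ge1\}$.

**Theorem 1 (Peretz [P]).** *Each class below implies every class of the same or a higher level, and anti-implies every class of a lower level.*

| Level | Classes |
|---|---|
| 1 | $(\mathbb Z,\text{oscillation})$, $(V,\text{oscillation})$ |
| 2 | $(\mathbb Z,\text{consumption})$ |
| 3 | $(\mathbb Z,\text{gains})$ |
| 4 | $(V,\text{gains})$, $(V,\text{consumption})$ |
| 5 | $(\mathbb Q,\text{gains})$, $(\mathbb Q,\text{consumption})$, $(\mathbb Q,\text{oscillation})$ |

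*Moreover:*

- **(a)** $(\{1\},\text{consumption})$ *anti-implies* $(V,\text{oscillation})$;
- **(b)** $(\{1\},\text{gains})$ *anti-implies* $(\mathbb Z,\text{consumption})$;
- **(c)** $(\{1+1/n:n\ge1\},\text{gains})$ *anti-implies* $(\mathbb Z,\text{gains})$;
- **(d)** $(\{1/n:n\ge1\},\text{gains})$ *anti-implies* $(V,\text{gains})$.

**Normalisation.** Opponents, and the supermartingale given in an implication, may be assumed nonnegative. If the initial value is negative, replace the supermartingale by $0$. Otherwise, on each branch, hold it constant from the first string that has a negative child. This computable change introduces only the wager $0$ and preserves every success.

## 2. Previous proofs and what is new

The simplest proofs of (a)–(d) that I know of are the following.

- **(a)** Peretz [P, §5] gives a priority construction with one requirement for each pair of an opponent and an integer threshold.
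- **(b)** This is Teutsch's savings paradox [T]. The corrected proof in [P, §5] maintains a nested sequence of divisors, quotients and remainders, one for each opponent, and verifies a lexicographic descent. Barmpalias and Fang [BF] prove related results for shrinking wagers, and note that their impossibility theorem does not imply (b).
- **(c) and (d)** In [P, §5], part (c) has its own priority construction, and part (d) alternates random and deterministic phases and uses Doob's convergence theorem. Bavly and Peretz [BP, Theorem 6] obtain both from a more general theorem. Their proof combines ratio minimisation, a discrete l'Hôpital rule, a density argument and a priority construction.

There is also a short finite-extension argument in [P, §2] separating level 5 from level 4. Its gambler depends on the history, so it does not give anti-implication.

**The new contribution is a single proof of (a)–(d) without priorities** (Section 3). We extend a string only in ways that never take our gambler below her current capital. On these extensions, we subtract from the opponent the largest possible integer multiple of her normalised surplus, and minimise the remainder. This disposes of the opponent permanently. The argument never considers two opponents at once, and it needs no lexicographic invariants, density estimates or probability.

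Several ingredients come from earlier work. Bienvenu, Stephan and Teutsch [BST] stop an integer martingale by minimising it over *all* extensions. Division with remainder comes from [T]. Measuring capital by the number of affordable losses comes from the proof of (c) in [P]. The path in our case (d) is a form of ratio minimisation [BP].

Section 4 proves the implications, mostly following [P]. Section 5 supplies witnesses for three classes that [P] treats only through equivalent classes. This needs an argument, because implications need not preserve history independence.

We do not reprove the general theorem of [BP]. Also, our choice of $x$ looks ahead at the opponents' strategies, which Theorem 1 permits but their construction avoids.

## 3. The four separations

The witness $M$ starts with capital $2$ and wagers $a_n$ in round $n$. The table specifies $M$, a bound $d_n$ on its loss in round $n$, and what it means for an opponent $S$ to be *beaten* on a sequence.

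| Case | $a_n$ | $M$ consumes | $d_n$ | Wagers of $S$ | $S$ is beaten if |
|---|---|---|---|---|---|
| (a) | $1$ | $1$ in each even round | $2$ | $V$ | it eventually stops betting, or tends to $\infty$ |
| (b) | $1$ | nothing | $a_n$ | $\mathbb Z$ | its total consumption is finite |
| (c) | $1+1/n$ | nothing | $a_n$ | $\mathbb Z$ | it eventually stops betting |
| (d) | $1/n$ | nothing | $a_n$ | $V$ | it eventually stops betting |

In each case a beaten opponent fails the relevant criterion. Put $d_0=d_1$, so that $2\ge d_0\ge d_1\ge\cdots>0$. Appending $+$ never decreases $M$, and appending $+$ forever sends $M$ to infinity.

For any function $F$, define the *cone*

$$T_F(\sigma)=\{\rho\text{ extending }\sigma:\ F\ge F(\sigma)\text{ at every string from }\sigma\text{ to }\rho\text{ inclusive}\}.$$

If $\tau\in T_F(\sigma)$, then $T_F(\tau)\subseteq T_F(\sigma)$. A *path* of $T_F(\sigma)$ is an infinite sequence extending $\sigma$ whose prefixes from $\sigma$ on all lie in the cone.

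### One opponent

Fix a string $\sigma$ and an opponent $S\ge0$. Write $T=T_M(\sigma)$. For $\rho$ extending $\sigma$, put

$$G(\rho)=\frac{M(\rho)-M(\sigma)}{d_{|\rho|}}.$$

Then $T=T_G(\sigma)$. Since $d_n$ is nonincreasing and bounds the loss in round $n$, every $\rho\in T$ satisfies

$$G(\rho\pm)\ge G(\rho)-1,\qquad T_M(\rho)\subseteq T_G(\rho)\subseteq T.\tag{1}$$

Let $q\ge0$ be the largest integer such that $S\ge qG$ throughout $T$. It exists because $S\ge0$ and $G$ is positive somewhere on $T$. The *remainder*

$$R=S-qG$$

is nonnegative on $T$. By the maximality of $q$, we have $R<G$ somewhere on $T$.

**Lemma 2.** *If $R^*\ge0$ and $R'\in V$ on $T$, then there is $\tau\in T$ such that $R$ never bets on $T_G(\tau)$.*

*Proof.* Among the $\tau\in T$ with $R(\tau)<G(\tau)$, choose one minimising the nonnegative integer $\lfloor R(\tau)\rfloor$. Suppose that $R$ bets at some $\rho\in T_G(\tau)$, and take a shortest such $\rho$. Then $R(\rho)\le R(\tau)$. At the child $\eta$ of $\rho$ where $R$ loses its bet,

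$$R(\eta)\le R(\tau)-1<G(\tau)-1\le G(\rho)-1\le G(\eta).$$

Hence $0\le S(\eta)<(q+1)G(\eta)$, so $G(\eta)>0$ and $\eta\in T$. This contradicts the choice of $\tau$. ∎

**Proposition 3.** *There is $\tau\in T$ such that $S$ is beaten on every path of $T_M(\tau)$ along which $M\to\infty$.*

*Proof.* If $q=0$, then $R=S$. By Lemma 2 and (1), there is $\tau\in T$ such that $S$ never bets on $T_M(\tau)$. It then consumes at most $S(\tau)$ from $\tau$ on, along any path of that cone. So it is beaten in all four cases. Now suppose $q\ge1$.

*Case (a).* On $T$ we have $S\ge(M-M(\sigma))/2$, so $S\to\infty$ whenever $M\to\infty$. Take $\tau=\sigma$.

*Cases (b) and (c).* Here $G'=1$, so $R'=S'-q$ is an integer. For $\rho\in T$ of length $n$,

$$R^*(\rho)=S^*(\rho)+q\,\bigl(M(\rho)-M(\sigma)\bigr)\Bigl(\frac1{d_{n+1}}-\frac1{d_n}\Bigr),\tag{2}$$

and both terms are nonnegative. Take $\tau$ from Lemma 2. On $T_M(\tau)$ the function $R\ge0$ never bets, so $R^*$ has a finite sum along every path. By (2), so does $S^*$. This settles (b).

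In (c), follow the path $\tau{+}{+}{+}\cdots$. At length $n>|\tau|$, the last term of (2) is at least

$$\frac{n-|\tau|}{(n+1)(n+2)}.$$

These numbers have infinite sum, so $q\ge1$ is impossible.

*Case (d).* Choose an integer $\lambda>0$ such that

$$S<\lambda\,(M-M(\sigma))\tag{3}$$

holds at $\sigma+$. Since $S-\lambda M$ is a supermartingale, (3) passes from any string to at least one of its children. It therefore holds along an infinite sequence, from $\sigma+$ on. As $S\ge0$, this sequence is a path of $T$. At a length $n\ge\lambda$ on it, (3) gives $S<n(M-M(\sigma))=G$. So $q\ge1$ is again impossible. ∎

### All opponents

*Proof of (a)–(d).* List the opponents as $S_1,S_2,\ldots$, padding with zeros if necessary, and put $\sigma_0=\varepsilon$. At stage $i\ge1$, apply Proposition 3 to $\sigma_{i-1}$ and $S_i$ to obtain $\tau_i$. Form $\sigma_i$ by appending to $\tau_i$ a nonempty run of $+$ signs, long enough that $M(\sigma_i)\ge i$. Then

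$$T_M(\sigma_0)\supseteq T_M(\tau_1)\supseteq T_M(\sigma_1)\supseteq T_M(\tau_2)\supseteq\cdots,$$

and the limit $x$ of the strings $\sigma_i$ is a path of all these cones.

Along $x$ we have $M\ge2$, and $M$ can lose at most $2$ in a round, so it is solvent. From $\sigma_i$ on we have $M\ge i$, so $M\to\infty$ and every opponent is beaten. In case (a), the total consumption of $M$ is infinite by definition. ∎

## 4. The implications

Enlarging the wager set gives an implication. Consumption implies gains, by passing to the cover. Four more implications are needed. In each, passing to the cover lets us assume that the given $M$, successful on $x$, is a nonnegative martingale. We construct $N$ computably from $M$ and finitely many rational constants.

**(I) If $0\in A$, then $(A,\text{oscillation})$ implies $(A,\text{consumption})$.**

This is Doob's upcrossing strategy. Fix rationals with $\liminf M<\alpha<\beta<\limsup M$ along $x$. Start $N$ at $\alpha$. It waits until $M<\alpha$, copies the wagers of $M$ until $M>\beta$, spends one round consuming $\beta-\alpha$ without betting, and repeats.

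Each copying phase starts with $N\ge\alpha>M$, keeps $N\ge M\ge0$, and ends with $N>\beta$. Infinitely many phases are completed on $x$.

**(II) $(V,\text{oscillation})$ implies $(\{0,\pm1\},\text{oscillation})$.**

Choose a rational $r$ with $r-1<\liminf M<r$ along $x$. Choose $n_0$ such that $M>r-1$ at all prefixes of $x$ of length at least $n_0$. Call $\rho$ a *signal* if $|\rho|\ge n_0$, $M(\rho)<r$ and $M'(\rho)\ne0$.

Infinitely many prefixes of $x$ are signals, since $M$ is below $r$ infinitely often and is not eventually constant. At each of them $M$ wins, since a loss would take it below $r-1$.

Start a martingale $N$ at $1$. At signals it wagers $\operatorname{sign}M'$ if $N=1$, and $-\operatorname{sign}M'$ if $N=2$. Otherwise it wagers $0$. On $x$ it moves between $1$ and $2$ infinitely often.

**(III) $(V,\text{gains})$ implies $(V,\text{consumption})$.**

Let $K$ be a positive function that has the same value $K^+(\rho)$ at both children of each $\rho$. For any martingale $M$, the function $N=(1+1/K)M$ satisfies

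$$N'=\Bigl(1+\frac1{K^+}\Bigr)M',\qquad N^*=\Bigl(\frac1K-\frac1{K^+}\Bigr)M.\tag{4}$$

Let $K(\rho)$ be the maximum of $1$ and the values of $M$ at proper prefixes of $\rho$. (Scaling by a function of the running maximum is a standard device; see [D].) Then $N\ge0$ and $N'\in V$. Since $K^+=\max(K,M)$,

$$N^*=K^+/K-1\ge\log K^+-\log K\ge0.$$

The sum along $x$ is infinite because $K\to\infty$.

**(IV) $(\mathbb Q,\text{gains})$ implies $(\mathbb Q\cap[-1,1],\text{oscillation})$.**

Replace $M$ by $M+1$ and put $u=M'/M$, so that $|u|<1$. Start a martingale $N$ at $1/2$ and alternate two phases.

- Wager $uN$ until $N\ge1$. During this phase $N/M$ is constant.
- Wager $-u/2$ until $N\le1/2$. During this phase $2N+\log M$ does not increase, because $\log(1\pm u)\le\pm u$.

The capital $N$ stays positive and its wagers lie in $[-1,1]$. Since $M\to\infty$ on $x$, every phase ends, so $N$ oscillates.

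By transitivity, these give all the implications in Theorem 1. They also show that wagers in $\mathbb Q\cap[-1,1]$ suffice for all three criteria at level 5.

## 5. The remaining witnesses

We still need witnesses for $(V,\text{consumption})$, $(\mathbb Q,\text{consumption})$ and $(\mathbb Q,\text{oscillation})$. In the construction of $x$, only the passage from $\tau_i$ to $\sigma_i$ changes.

**Consumption.** Take $M$ from case (c) or (d). Put $K(\rho)=2+a_1+\cdots+a_{|\rho|}$ and $N=(1+1/K)M$. By (4), the wagers of $N$ are history-independent, and in case (c) they lie in $V$. Wherever $M<0$, reset the consumption of $N$ to $0$, keeping its initial value and wagers. This makes $N$ a computable supermartingale. It changes nothing at the prefixes of $x$ or their children, so $N$ is solvent on $x$.

During a run of $+$ signs, $K-M$ is constant and $K\to\infty$. By lengthening the run at stage $i$, we can therefore arrange that $M(\sigma_i)\ge K(\sigma_i)/2$. From $\sigma_i$ on we have $M\ge M(\sigma_i)$. Telescoping (4) shows that $N$ consumes at least

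$$M(\sigma_i)/K(\sigma_i)\ge1/2$$

from $\sigma_i$ on. This holds for every $i$, so the total consumption is infinite.

Thus $(V,\text{consumption})$ anti-implies $(\mathbb Z,\text{gains})$, and $(\mathbb Q,\text{consumption})$ anti-implies $(V,\text{gains})$.

**Oscillation.** Take $M$ from case (d), where we showed that $q=0$. At stage $i$, Lemma 2 says that $S_i$ never bets on the larger cone $T_G(\tau_i)$, where $G$ is defined from $\sigma=\sigma_{i-1}$.

Append to $\tau_i$ a nonempty run of $+$ signs, until $M\ge i$ and the length is at least $2^i(G(\tau_i)+1)$. Then append $-$ signs for as long as the string remains in $T_G(\tau_i)$. This stops because $\sum1/n=\infty$. Call the result $\sigma_i$. By (1), we have $G(\sigma_i)-1\le G(\sigma_i-)<G(\tau_i)$, and hence

$$M(\sigma_i)-M(\sigma_{i-1})=G(\sigma_i)/|\sigma_i|<2^{-i}.$$

Also by (1), $T_M(\sigma_i)\subseteq T_G(\tau_i)\subseteq T_M(\sigma_{i-1})$. So on the limit sequence, $M\ge2$ and every opponent eventually stops betting. On this sequence $M$ is unbounded, while $M(\sigma_i)<3$ for every $i$. Thus $(\mathbb Q,\text{oscillation})$ anti-implies $(V,\text{gains})$.

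**End of the proof of Theorem 1.** We have shown that every class $\mathcal C$ of level $k\ge2$ anti-implies some class $\mathcal D$ of level $k-1$. Let $\mathcal E$ be any class of level below $k$. By Section 4, $\mathcal E$ implies $\mathcal D$.

As in [P, §3], given countably many opponents for $\mathcal E$, consider all supermartingales that are computable from one of them and have wagers allowed by $\mathcal D$. This family is countable. So there is a sequence on which the witness for $\mathcal C$ succeeds and no member of the family meets the criterion of $\mathcal D$. On that sequence no original opponent meets the criterion of $\mathcal E$. Hence $\mathcal C$ anti-implies $\mathcal E$. ∎
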